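\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\tG}{\widetilde G}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Hom}{Hom}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{On the Twisted $K$-Homology of All Compact Simple Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the twisted $K$-homology groups of every compact connected simple Lie group $G$, simply connected or not, for every twisting class in $H^3(G;\Z)$. For simply connected $G$ we also determine the Pontryagin ring. It is a Clifford algebra over a finite cyclic ring and, contrary to the published statement, is often not an exterior algebra. The cyclic order and the quadratic form come from the first two terms of the expansion of the basic quadratic invariant in the fundamental characters.
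\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We begin with two views of a twisting on a Lie group. They place the problem and suggest its answer, but play no part in the proofs. We then state the results and outline the methods.

\subsection{Two Views of a Twisting}

\subsubsection{D-Brane Charges}
The twisted $K$-homology of a compact Lie group is the expected home of the D-brane charges in a Wess-Zumino-Witten model. For a simply connected simple group of rank $n$, Douglas~\cite{dou}, extending Hopkins's calculation for the unitary groups, showed that it is a sum of $2^{n-1}$ copies of a cyclic group. He gave the cyclic order as a greatest common divisor for the classical groups and $G_2$. Braun~\cite{braun} reached the same groups assuming that the Verlinde algebra is a complete intersection. Bouwknegt, Dawson, and Ridout~\cite{bdr} proposed a closed formula for the order, which Rosenberg~\cite{ros} records as proved in types $A$, $C$, and $G_2$ and as conditional otherwise.

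Much less is known when there is a fundamental group. There are calculations for $SO(3)$~\cite{bs}, for $PU(3)$~\cite{mr}, and for $SO(5)$~\cite{ros}, and some further results in~\cite{mr}. Gaberdiel and Gannon~\cite{gg1,gg2} found charge groups for quotients of $SU(N)$ by conformal field theory and asked for a comparison with $K$-theory.

\subsubsection{Potentials}
A twisting on a simply connected group transgresses to a class in $H^4(BG)$, and the Chern character makes this class a formal function on $\operatorname{Spec}R(G)$. Gepner's fusion potentials~\cite{gep} and the matrix factorizations of Freed and Teleman~\cite{ft} suggest treating it as a Landau-Ginzburg potential. In such a model the endomorphisms of a point form a Clifford algebra with a differential; compare~\cite{dyck}. The linear term of the potential gives the differential and the quadratic term gives the Clifford relations. Our potential is not integral, so this is only an analogy, but it predicts our first theorem.

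\subsection{Results}\label{results}

Let $\tG$ be a compact, simply connected, simple Lie group of rank $n$ and Coxeter number $h$. Let $\chi_i$ be its fundamental characters and put $u_i=\chi_i-\dim\chi_i$. Let $q$ be the invariant quadratic form on the Cartan subalgebra with value $1$ on short coroots. The ring of invariant rational power series on the Cartan subalgebra is $\Q[[u_1,\dots,u_n]]$, so we may expand
$$q=q_1(u)+q_2(u)+\cdots$$
with $q_j$ homogeneous of degree $j$. Regard $q_1$ and $q_2$ as forms on $\Z^n$. Let $y$ be the least common denominator of the coefficients of $q_1$, and let $V\cong\Z^{n-1}$ be the kernel of $q_1$.

\begin{theorem}\label{thmring}
Let $\tau(k)\in H^3(\tG;\Z)$ be $k\neq0$ times the generator, and put $c=|k|/\gcd(k,y)$. For $D\in V$ the denominator of $kq_2(D)$ is prime to $c$. The ring $K^{\tau(k)}_*(\tG)$ is the Clifford algebra over $\Z/c$ generated by odd classes $x_D$, additive in $D\in V$, with relations
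$$x_D^2=\varepsilon\,k\,q_2(D).$$
Here $\varepsilon=\pm1$ depends only on orientation conventions. Moreover $y=\lcm(1,\dots,h-1)$, except that $y=\lcm(1,\dots,n,1,3,\dots,2n-1)$ for $Sp(n)$.
\end{theorem}

\noindent The proof occupies sections~\ref{cyc} and~\ref{ring}. It establishes the formula of~\cite{bdr} in all types. It also corrects Theorem~1.1 of~\cite{dou}, repeated in~\cite{ros,fok}, according to which the ring is always exterior. The additive part of that theorem stands, and we reprove it.

\begin{corollary}\label{corsu}
We have $K_*^{\tau(k)}(SU(3))\cong(\Z/c)[x]/(x^2+\varepsilon k/60)$; for $k=5$ this is the field with $25$ elements. For $N\geq3$, the graded ring $K_*^{\tau(k)}(SU(N))$ is exterior if and only if no prime divisor of $c$ has a power in the interval $[N,2N-1]$. In particular it is never exterior when $c$ is even.
\end{corollary}

\noindent The gap in~\cite[\S3.3]{dou} is the claim that reduced classes have reduced squares. This presumes a ring homomorphism to $\Z/c$, and there need not be one.

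Now let $G=\tG/Z$ with $Z$ central, and put
$$\Gamma(G)=R(Z)/(u_1,\dots,u_n)=R(Z)\otimes_{R(\tG)}\Z .$$
Write $\nu$ for the $p$-adic valuation. We show in section~\ref{untw} that $\Gamma(G)$ has rank one and that its $p$-torsion is
\begin{equation}\label{gamma}
\bigoplus_{j=0}^{s-1}(\Z/d_j)^{p^j(p-1)},\qquad s=\nu(|Z|),
\end{equation}
with the following values.
\begin{center}
\begin{tabular}{l|l}
Group & $d_j$\\ \hline
$SU(N)/Z$ & $d_j=p^{\nu(N)-j}$\\
$SO(2n+1)$; $SO(2n)$ & $d_0=2^n$; $d_0=2^{n-1}$\\
$PSp(n)$; half-spin groups of rank $n$ & $d_0=2^{\nu(2n)}$\\
$PSO(2n)$ & $d_0=2^{n-1}$, $d_1=2^{\nu(2n)}$\\
$PE_6$; $PE_7$ & $d_0=27$; $d_0=8$
\end{tabular}
\end{center}
The \emph{level} of $\tau\in H^3(G;\Z)$ is its pullback to $H^3(\tG;\Z)=\Z$. The level determines $\tau$, except on $PSO(2n)$ with $n$ even, where two classes share each level that occurs.

\begin{theorem}\label{thmall}
Let $\tau\in H^3(G;\Z)$ have level $k\neq0$, and put $c=|k|/\gcd(k,y)$. There is an isomorphism of abelian groups
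$$K_*^\tau(G)\cong\Lambda[x_1,\dots,x_{n-1}]\otimes\Gamma(G)/c,$$
where in three cases the right side is to be modified as follows.
\begin{enumerate}
\item[(a)] If $G=PU(2^r)$ and $4\mid c$, replace $c$ by $c/2$.
\item[(b)] If $G=PU(2^r)$ and $c\equiv2\pmod4$, replace $G$ by its double cover.
\item[(c)] If $G=PSO(2n)$, with $n$ and $c$ even, and $\tau$ is not primitive for the group multiplication, replace $G$ by $Spin(2n)$.
\end{enumerate}
If $n\geq2$, then $K_0^\tau(G)\cong K_1^\tau(G)$. For the nonzero class of level zero on $PSO(2n)$, both groups are $\Z^{2^{n-1}}$.
\end{theorem}

\noindent The proof is in section~\ref{nsc}. For $G=SU(N)/Z$ with $N$ odd, $\Gamma(G)/c$ is exactly the charge group in~\cite[(2.16)]{gg2}. We do not determine the ring structure when $Z\neq1$, and we do not treat gradings from $H^1(G;\Z/2)$.

\subsection{Techniques and Overview}

The additive calculation rests on one observation: a multiplicative twisting is orientable modulo the order of the unit in its own twisted homology. Section~\ref{thom} proves this, together with a lemma that raises the modulus. In section~\ref{cyc} a variant of Bott's generating varieties~\cite{bott} gives the number $y$. In section~\ref{ring} we split the twisting into a piece pulled back from the stable unitary group and a piece whose twisted homology is torsion-free. The first carries the cyclic order. The second carries the quadratic form, which can then be computed rationally. Section~\ref{nsc} adds the fundamental group.

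\section{Multiplicative Twistings and Thom Classes}\label{thom}

\subsection{Twistings and Their Potentials}

A twisting on a connected pointed space $X$ is a map $\tau:X\to BSL_1K$. Classes in $H^3(X;\Z)$ give twistings through the infinite loop map $K(\Z,3)\to BSL_1K$~\cite{abg}. Write $X^\tau$ for the Thom $K$-module and $K^\tau_*(X)$ for its homotopy, graded modulo $2$. The base point gives a class $1\in K_0^\tau(X)$, and $K^*(X)$ acts by cap product. Tensor products of spectra are over $K$. Since $\pi_*K$ has global dimension one, $K$-modules are determined by their homotopy groups, and every homomorphism of homotopy groups is realized. All this also applies after localizing $K$ at a prime.

Suppose $X$ has only even cells and a twisting on $\Sigma X$ has clutching class $\ell\in K^0(X)$. Then $(\Sigma X)^\tau$ is the cofibre of $\ell-1:K\wedge X\to K$, and we have an exact sequence
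\begin{equation}\label{susp}
0\to K_1^\tau(\Sigma X)\to\widetilde K_0(X)\xrightarrow{\ \ell-1\ }\Z\to K_0^\tau(\Sigma X)\to0 .
\end{equation}

A \emph{multiplicative} twisting on a connected group $H$ is the loop map of a given map $BH\to B^2SL_1K$. Its Thom module is an associative $K$-algebra, naturally in these data~\cite{acb}. Rationally $B^2SL_1K$ is $\prod_{j\geq2}K(\Q,2j)$. So a multiplicative twisting has a \emph{potential} $W\in\prod_jH^{2j}(BH;\Q)$, which is additive in the twisting. If $\sigma$ denotes cohomology suspension and $\ell\in K^0(\Omega H)$ is the clutching class, then $\sigma^2W=\log\ch\ell$.

The twisting $\tau(k)$ on $\tG$ comes from $kq\in H^4(B\tG;\Z)$. Its potential is $kq$, and $\ell=L^k$ for a generating line bundle $L$ on $\Omega\tG$. The resulting product is that of~\cite{dou}, because $H^2(\tG\times\tG)=0$ leaves only one isomorphism between the two twistings on $\tG\times\tG$.

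\subsection{Thom Classes Modulo $m$}

Following Araki and Toda~\cite{at}, give $K/m$ a $K$-linear product with two-sided unit. One exists because the only obstruction lies in $\pi_1(K/m)=0$. A map $K/m\otimes K/m\to\Sigma K/m$ is determined by its restrictions to the two factors, so the Bockstein $\delta$ is a derivation.

A \emph{Thom class modulo $m$} is a $K$-module map $U:X^\tau\to K/m$ sending $1$ to $1$. Viewed as a map of bundles of spectra and multiplied by $K/m$, it is an equivalence on one fibre, hence on all. It therefore gives a $K^*(X)$-linear Thom isomorphism $K_*^\tau(X;\Z/m)\cong K_*(X;\Z/m)$, and likewise in cohomology. The next proposition is a form of the principle that the Thom spectrum of a loop map orients that map~\cite{acb}.

\begin{propos}\label{orient}
Let $\tau$ be a multiplicative twisting on $H$, and suppose $1\in K_0^\tau(H)$ has finite order $m$. There is a Thom class modulo $d$ if and only if $d\mid m$, and
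$$K_0^\tau(H)\oplus K_1^\tau(H)\cong K_0(H;\Z/m).$$
If instead $H$ is compact, $K$ is localized at $p$, and $1$ has infinite order, then there is a Thom class with values in $K$.
\end{propos}

\begin{proof}
The ring $K_*^\tau(H)$ is a $\Z/m$-module. Since $\Z/m$ is self-injective, $1$ generates a summand. Projection to it is realized by a Thom class modulo $m$, which reduces modulo every divisor. Conversely a Thom class modulo $d$ forces $d\mid m$. As $m$ kills $K_*^\tau(H)$, we have $H^\tau/m\simeq H^\tau\oplus\Sigma H^\tau$, and the Thom isomorphism gives the formula.

In the last case, the torsion-free quotient of the ring is nonzero and finitely generated over $\Z_{(p)}$. Its unit is thus not divisible by $p$, and again generates a summand.
\end{proof}

\begin{lemma}\label{power}
Let $p\mid m$, and let $X$ be a finite complex. If $\tau\in H^3(X;\Z)$ has a Thom class modulo $m$, then $p\tau$ has a Thom class modulo $pm$.
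\end{lemma}

\begin{proof}
Let $U$ be the Thom class and $b\in K^1_\tau(X)$ its integral Bockstein. Put $U_0=1$ and $U_j=U\cdot U_{j-1}\in K^0_{j\tau}(X;\Z/m)$. Interchanging two copies of the twisting is homotopic to the identity, since the interchange is classified by an element of $H^2(K(\Z,3);\Z)=0$. The integral class $b$ therefore commutes past $U$, and induction gives $\delta U_j=j\,b\,U_{j-1}$. The obstruction to lifting $U_p$ to $K/pm$ is the reduction of $\delta U_p$ modulo $p$, which is zero. A lift restricts to a unit of $\Z/pm$ at the base point, and we rescale it.
\end{proof}

\section{Generating Classes and the Cyclic Order}\label{cyc}

In this section and the next, $G=\tG$. Let $I\subset R(G)$ be the augmentation ideal and $P=I/I^2$. By Hodgkin's theorem~\cite{hod}, $K^*(G)=\Lambda P$, where $f\in I$ gives the primitive odd class $\beta(f)$. The lattice $\Z^n$ of section~\ref{results} is the dual $P^*$. The space $\Omega G$ has only even cells~\cite{bott}. Pairing with suspended classes defines a map $\widetilde K_0(\Omega G)\to P^*$.

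\subsection{A Basis from the Root Subgroups}

Let $\alpha_i$ and $\varpi_i$ be the simple roots and fundamental weights, and put $\rho=\sum\varpi_i$.

\begin{lemma}\label{basis}
The map $\widetilde K_0(\Omega G)\to P^*$ is onto. There is a basis $D_1,\dots,D_n$ of $P^*$ with
\begin{equation}\label{bi}
b_i:=q_1(D_i)=q(\alpha_i^\vee)\,\frac{\prod_{\alpha>0,\ \alpha\neq\alpha_i}\langle\rho-\varpi_i,\alpha^\vee\rangle}{\prod_{\alpha>0}\langle\rho,\alpha^\vee\rangle}.
\end{equation}
\end{lemma}

\begin{proof}
The root subgroup $S_i\cong SU(2)$, with the maximal torus $T$ acting by conjugation, is the representation sphere of $\mathbb R\oplus\mathbb C_{\alpha_i}$. So $G_+\wedge_TS_i=\Sigma X_i$, where $X_i$ is the Thom space of a line bundle on $G/T$. Conjugation gives $\Sigma X_i\to G$, and hence $X_i\to\Omega G$.

Put $\partial_ie^\mu=\langle\mu,\alpha_i^\vee\rangle e^\mu$. The class $\beta(f)$ is conjugation equivariant, and its restriction to the fixed circle $S_i\cap T$ is $\partial_if$. So $\beta(f)$ pulls back to $\partial_if/(1-e^{-\alpha_i})$ times a Thom class. Pair this with the fundamental class of $G/T$ twisted by $e^{-\varpi_i}$. The element $e^{-\varpi_i}\partial_if/(1-e^{-\alpha_i})$ is fixed by the simple reflection $s_i$. The Weyl character formula therefore evaluates the pairing as
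\begin{equation}\label{Di}
D_i(f)=\frac12\left.\frac{J(e^{\rho-\varpi_i}\,\partial_if)}{J(e^\rho)}\right|_0 ,
\end{equation}
where $J$ is the alternating sum over the Weyl group.

Suppose a weight $\mu$ of $\chi_j$ contributes to $D_i(\chi_j)$. Then $w(\mu+\rho-\varpi_i)=\rho+\lambda$ for some $w$ and some dominant $\lambda$. Since $\rho-\varpi_i$ is dominant, $\lambda\leq\varpi_j-\varpi_i$. Thus either $j=i$, or $\varpi_j$ has greater height than $\varpi_i$. If $j=i$, then $w\mu=\varpi_i$ and $w\in\{1,s_i\}$, and each of these two terms contributes $\frac12$. The matrix $D_i(\chi_j)$ is therefore unitriangular, and the $D_i$ form a basis.

Formula~\eqref{Di} extends by continuity to invariant power series, and $\partial_iq=q(\alpha_i^\vee)\alpha_i$. The value at $0$ of $J(e^\lambda)/J(e^\rho)$ is $\prod_{\alpha>0}\langle\lambda,\alpha^\vee\rangle/\langle\rho,\alpha^\vee\rangle$. Differentiate in the direction $q(\alpha_i^\vee)\alpha_i$ at $\lambda=\rho-\varpi_i$. Only the factor for $\alpha_i$ vanishes there, and we obtain~\eqref{bi}.
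\end{proof}

\subsection{The Number $y$}\label{numbery}

The form $q_1$ takes the value $1$ on a generator of $\pi_3G$. So $q_1(P^*)=\frac1y\Z$, this group is generated by the $b_i$, and $v_0=yq_1$ is an indivisible element of $P$. It also follows that $y(H)\mid y(G)$ for a subgroup $H$ of Dynkin index one.

For the classical groups~\eqref{bi} telescopes. Put $B(a,b)=\int_0^1t^{a-1}(1-t)^{b-1}dt$, and number the roots as in Bourbaki. The $b_i$ are
\begin{align*}
A_n:&\quad B(i,n+1-i);\\
B_n:&\quad B(i,2n-i)-B(i+1,2n-i-1)\ \ (i<n),\qquad 2^nB(n,n);\\
C_n:&\quad 2B(i,2n-i)\ \ (i<n),\qquad B(n,n);\\
D_n:&\quad \tfrac{n-1-i}{n-1}B(i,2n-2-i)\ \ (i\leq n-2),\qquad 2^{n-2}B(n-1,n-1)\text{ twice}.
\end{align*}
The numbers $B(i,M-i)$ with $0<i<M$ generate the same group as $1,\frac12,\dots,\frac1{M-1}$. This settles type $A$, and types $B$ and $C$ at odd primes. It also settles type $B$ at $2$, since $B(1,2n-1)$ is $2$-integral.

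In type $C$ at $2$, let $2^e\leq n<2^{e+1}$. By Kummer's theorem $\nu(B(n,n))\geq-e$, with equality if $n=2^e$. The least valuation of any $B(i,2n-i)$ is $-e$ if $n=2^e$ and $-e-1$ otherwise. Hence $\nu(y)=e$.

In type $D$, the subgroup $Spin(2n-1)$ shows that $\lcm(1,\dots,2n-3)$ divides $y$. For $i\leq n-2$ we have $b_i=B(i,2n-1-i)-B(i+1,2n-2-i)$, so $y$ divides $\lcm(1,\dots,2n-2)$. These bounds differ only if $n-1$ is a power of $2$. In that case $\nu(b_i)=-\nu(n-1)$ for $i\leq n-2$, and the lower bound is correct.

For the exceptional groups, evaluating~\eqref{bi} gives the following integers. Each row contains a $1$, so $y$ is as claimed.
\begin{center}\small
\begin{tabular}{l|l}
Group & $\lcm(1,\dots,h-1)\cdot(b_1,\dots,b_n)$\\ \hline
$G_2$ & $27,\ 1$\\
$F_4$ & $324,\ 1,\ 56,\ 1944$\\
$E_6$ & $945,\ 243,\ 27,\ 1,\ 27,\ 945$\\
$E_7$ & $70875,\ 6480,\ 273,\ 1,\ 56,\ 2695,\ 197120$\\
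$E_8$ & $344452500,\ 4168125,\ 23750,\ 1,\ 378,\ 92000,\ 22100000,\ 7974895500$
\end{tabular}
\end{center}

\subsection{The Clutching Class}

Localize at $p$, let $m=p^e$ be the $p$-part of $c$, and put $\kappa=k/y$. If $p\mid c$, then $\kappa$ is a unit times $m$. Put $\lambda=\sigma v_0\in\widetilde K^0(\Omega G)$. By Lemma~\ref{basis}, $\lambda$ is not divisible by $p$. Suspension kills decomposables, so $\ch\lambda=y\,c_1(L)$ and $L^k=\exp(\kappa\lambda)$.

\begin{lemma}\label{clutch}
If $p\nmid c$, then $K_*^{\tau(k)}(G)_{(p)}=0$. If $p\mid c$, then $L^k-1\equiv\kappa\lambda\pmod{m^2}$, and $m$ kills $K_*^{\tau(k)}(G)_{(p)}$.
\end{lemma}

\begin{proof}
If $p$ divides $L^k-1$, it divides $\log L^k=\kappa\lambda$, and so $p\mid c$. Thus when $p\nmid c$ the class $L^k-1$ takes a unit value on $\widetilde K_0(\Omega G)$, and $1=0$ by~\eqref{susp}.

Let $p\mid c$. Since $\lambda^p\equiv\psi^p\lambda=p\lambda\pmod p$, the term $\kappa^j\lambda^j/j!$ has valuation at least $je-\nu(j!)+\lfloor j/p\rfloor$. For $j\geq2$ this is at least $je-(j-2)\geq2e$, which proves the congruence. It follows that $L^k-1$ takes the value $m$, and we apply~\eqref{susp} again.
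\end{proof}

\section{The Pontryagin Ring}\label{ring}

We keep the notation of Lemma~\ref{clutch} and assume $p\mid c$. Everything in sections~\ref{contr}--\ref{proofring} is localized at $p$.

\subsection{Contractions}\label{contr}

Let $H$ be $G$ or $G\times SU$, with a multiplicative twisting $\tau$. In the second case assume that $1$ has finite order. Cap product with a primitive class $v\in K^1(H)$ is an odd derivation of $K^\tau_*(H)$. Say that an odd class $x$ \emph{represents} a functional $D$ on the primitive classes if $v\cap x=D(v)\cdot1$ for all such $v$.

\begin{lemma}\label{scalar}
A class killed by all primitive $v$ is a multiple of $1$. Consequently a functional has at most one representative, and the square of a representative is a multiple of $1$.
\end{lemma}

\begin{proof}
Let $m'$ be the order of $1$, with $m'=0$ if the order is infinite. By Proposition~\ref{orient}, $K_*^\tau(H)$ embeds $K^*(H)$-linearly in $K_*(H;\Z/m')$, with $1$ going to $1$. For compact $H$ the latter is the dual of an exterior algebra, where the first assertion is clear. For $G\times SU$ we pass to the colimit. Finally $v\cap x^2=D(v)x-xD(v)=0$.
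\end{proof}

If $\xi\in\widetilde K_0(\Omega G)$ is killed by $\ell-1$, then~\eqref{susp} gives an odd class in $K_*^\tau(G)$. Computing the cap product on $\Sigma\Omega G$ shows that this class, with a suitable sign, represents the image of $\xi$ in $P^*$.

\subsection{Decomposable Potentials}

\begin{lemma}\label{decomp}
Let $\tau$ be a multiplicative twisting on $G$ whose potential $W=W_2+W_3+\cdots\in\Q[[u]]$ has no linear term. Then $G^\tau$ is a free $K$-module in which $1$ generates a summand. Every $D\in P^*$ has a representative $x_D$, and $x_D^2=\varepsilon W_2(D)$ for a universal sign $\varepsilon$. In particular $W_2(D)\in\Z_{(p)}$.
\end{lemma}

\begin{proof}
Since $\sigma W=0$, the twisting on $G$ is rationally trivial, and $1$ has infinite order. Proposition~\ref{orient} and the Thom isomorphism give the first claim. Also $\ell=1$, since $K^0(\Omega G)$ is torsion-free. So Lemma~\ref{basis} supplies the representatives.

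The ring is torsion-free, so we may compute its products rationally. Let $F$ be the fibre of $W:BG_\Q\to\prod_jK(\Q,2j)$. The multiplicative twisting is trivialized on $\Omega F$, which gives an algebra map $K_\Q\wedge\Omega F_+\to G^\tau_\Q$. The associated Hurewicz map takes Samelson products to graded commutators. The odd homotopy of $\Omega F$ is $\pi_*G\otimes\Q=P^*\otimes\Q$, and its classes go to their representatives. The even homotopy of $\Omega F$ is $\pi_*SL_1K_\Q$, and up to one overall sign it goes to the coefficients $\pi_*K_\Q$ by the standard inclusion.

The minimal model of $F$ is $H^*(BG;\Q)\otimes\Lambda[t_2,t_3,\dots]$, where $dt_j$ is the degree $2j$ component of $W$. Whitehead products are dual to the quadratic part of the differential of a minimal model~\cite[Prop.~13.16]{fht}. The signs involved depend only on the parities of the degrees. Hence $x_Dx_{D'}+x_{D'}x_D$ is $\varepsilon$ times the polarization of $W_2$. Now take $D'=D$.
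\end{proof}

\subsection{A Twisting on the Stable Unitary Group}

The next lemma combines Hopkins's calculation for the unitary groups with an obstruction argument of the kind used by Chadwick and Mandell~\cite{cm}.

\begin{lemma}\label{univ}
There is a multiplicative twisting $\upsilon$ on $SU$ whose potential is $\kappa\ch$ plus decomposables. The class $1\in K_0^\upsilon(SU)$ has order exactly $m$.
\end{lemma}

\begin{proof}
Let $\eta$ be the Hopf bundle. Since $p\mid\kappa$, the unit $\ell=\exp(\kappa(\eta-1))$ lies in $K^0(\CP^\infty;\Z_{(p)})$ and is congruent to $1$ modulo $m$. It defines a map $\Sigma^2\CP^\infty\to B^2SL_1K$. The Bott map $\Sigma^2\CP^\infty\to BSU$ is onto in integral cohomology, with kernel the decomposables. Its relative cohomology is therefore even, while the homotopy of $B^2SL_1K$ is also even. So our map extends over $BSU$, and any extension has the stated potential.

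Applying~\eqref{susp} to $\CP^1$ shows that $m\cdot1=0$. On $\Sigma\CP^\infty$ there is a Thom class modulo $m$, because $m$ divides $\ell-1$. Hence the twisted Atiyah-Hirzebruch spectral sequence with $\Z/m$ coefficients collapses on every power $(\Sigma\CP^\infty)^j$. The product maps from these powers to $SU$ respect the twistings and are jointly onto in homology. So the spectral sequence collapses for $SU$, and $1$ has order $m$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmring}}\label{proofring}

The virtual representation $yq_1(u)$ defines a map $f:BG\to BSU$, and $f^*\ch\equiv yq$ modulo decomposables. Comparing cohomological degrees, we find:
\begin{equation}\label{line}
\text{the linear term of $f^*a$ is a multiple of $q_1$, for every $a\in\widetilde H^*(BSU;\Q)$.}
\end{equation}
Define a multiplicative twisting by $\tau'=\tau(k)-f^*\upsilon$. Its potential is $kq-kq_1$ minus a sum of products $f^*a\cdot f^*a'$. It has no linear term, and by~\eqref{line} its quadratic term agrees with $kq_2$ on $V$. Lemma~\ref{decomp} shows that $kq_2$ is $p$-integral on $V$. It also gives representatives $x'_D\in K_1^{\tau'}(G)$ with square $\varepsilon kq_2(D)$.

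Give $G\times SU$ the twisting $\tau'\boxplus\upsilon$. The graph of $f$ and the inclusion of the first factor induce ring maps
$$K_*^{\tau(k)}(G)\xrightarrow{\ \Phi\ }K_*^{\tau'\boxplus\upsilon}(G\times SU)\xleftarrow{\ \Psi\ }K_*^{\tau'}(G).$$
By Lemmas~\ref{decomp} and~\ref{univ}, the unit of the middle ring has order $m$. With Lemma~\ref{clutch}, this shows that the unit of $K_*^{\tau(k)}(G)$ has order exactly $m$. So $\Phi$ is injective on multiples of $1$, and by Proposition~\ref{orient} the ring $K_*^{\tau(k)}(G)$ has $m^{2^{n-1}}$ elements.

Let $D\in V$, and lift it to $\xi\in\widetilde K_0(\Omega G)$. By Lemma~\ref{clutch}, $\langle L^k-1,\xi\rangle$ is divisible by $m^2$, and there is a $\xi_1$ with $\langle L^k-1,\xi_1\rangle=m$. Subtracting a multiple of $m\xi_1$ from $\xi$ gives an element killed by $L^k-1$. Hence $D$ has a representative $x_D\in K_1^{\tau(k)}(G)$, and $x_D$ is additive in $D$ by uniqueness.

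By~\eqref{line}, $D$ vanishes on the primitive classes pulled back from $SU$. So $\Phi(x_D)$ and $\Psi(x'_D)$ both represent the functional $(D,0)$, and they are equal. Since $x_D^2$ is a multiple of $1$, we conclude that $x_D^2=\varepsilon kq_2(D)$.

We now have a map from the Clifford algebra to $K_*^{\tau(k)}(G)$. Choose a basis of $V$ and dual elements of $P$. Contracting with the latter shows that the $2^{n-1}$ square-free monomials in the basis are independent over $\Z/m$. The map is thus injective, and it is bijective by counting. Taking the product over all $p$ finishes the proof, the value of $y$ having been found in section~\ref{numbery}. \qed

\subsection{The Quadratic Form of $SU(N)$}

We prove Corollary~\ref{corsu}. Differentiating in $z$ verifies that
$$\tfrac12\log^2z=\int_0^1\frac{\log(1-t+tz)-t\log z}{t(1-t)}\,dt .$$
Summing over the eigenvalues of an element of $SU(N)$ gives
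$$q=\int_0^1\log\Big(1+\sum_iu_it^i(1-t)^{N-i}\Big)\frac{dt}{t(1-t)} .$$
Identify $P^*$ with the integer polynomials $\phi$ of degree at most $N-2$, by $t(1-t)\phi=\sum D(u_i)t^i(1-t)^{N-i}$. Then
$$q_1(\phi)=\int_0^1\phi\,dt,\qquad q_2(\phi)=-\frac12\int_0^1t(1-t)\phi^2\,dt .$$
For $N=3$ the lattice $V$ is generated by $1-2t$, on which $q_2=-1/60$. For $k=5$ we get $x^2=\pm3$, which is not a square in $\Z/5$.

In general the graded ring is exterior exactly when $yq_2$ is $p$-integral on $V$ for all $p\mid c$. For $N=3$ this fails just at $p=2,3,5$, as claimed. Let $N\geq4$, and let $\pi$ be the least power of $p$ with $\pi\geq N$, so that the $p$-part of $y$ is $\pi/p$. If $\pi\geq2N$, then $p$ is odd and $yq_2$ is $p$-integral.

Suppose $\pi<2N$. Modulo $p$ and up to a unit, the polarization of $pyq_2$ is the coefficient of $t^{\pi-1}$ in $t(1-t)\phi\phi'$. This bilinear form has rank $\min(N-1,2N-\pi)$. If the rank is at least three, the form cannot vanish on the hyperplane $V/p$. If $\pi=2N-1$, the form is, up to sign, the product of the coefficients of $t^{N-2}$. Its radical contains $t^{\pi/p-1}$, which is not in $V/p$, so again it is nonzero on $V/p$. If $\pi=2N-2$, then $p=2$, and $\phi=t^{(N-3)/2}-2t^{N-2}$ lies in $V$ and has $\nu(yq_2(\phi))=-1$. \qed

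\medskip
As a check, the denominator of $2q_2=-1/30$ for $SU(3)$ is the order, found by Bott~\cite{bottsam}, of the Samelson square of the generator of $\pi_5SU(3)$.

\section{Groups That Are Not Simply Connected}\label{nsc}

Now $G=\tG/Z$, and we again work at one prime $p$. Replacing $Z$ by its Sylow $p$-subgroup does not change the $p$-local homology of $G$, and so does not change its $p$-local twisted $K$-homology. Nor does it change $\Gamma(G)_{(p)}$, because in characteristic $p$ the characters of $\tG$ separate the identity from the other central elements of order prime to $p$. So assume $|Z|=p^s$. Write $\widehat Z=H^2(G;\Z)$ for the character group.

\subsection{The Untwisted Groups}\label{untw}

The untwisted $K$-theory of $G$ was computed by Held and Suter~\cite{hs} for $s=1$, and studied by Petrie~\cite{petrie} for the projective unitary groups. We need its additive structure in all cases.

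There are subgroups $\widehat Z=A_0\supset\dots\supset A_s=1$, each of index $p$ in the preceding one, and elements $t_j\in A_j\setminus A_{j+1}$, with the following properties. Put $a_j=d_j(t_j-1)$, with $d_j$ as in the table of section~\ref{results}.
\begin{enumerate}
\item[(i)] Up to units, the $a_j$ are $s$ of the restrictions $u_i|_Z$, and they generate the ideal of $R(Z)_{(p)}$ spanned by all the $u_i|_Z$.
\item[(ii)] The element $d_j(t_j^p-1)$ is a multiple of $a_{j+1}$, where $a_s=0$.
\end{enumerate}
If $\widehat Z$ is cyclic with generator $t$, take $t_j=t^{p^j}$. For $PSO(2n)$ with $n$ even, take for $t_0$ and $t_1$ the central characters of a half-spin representation and of the vector representation. Both properties follow from $u_i|_Z=(\dim\chi_i)(z_i-1)$, where $z_i$ is the central character of $\chi_i$. For the classical groups one uses $\nu\binom Ni\geq\nu(N)-\nu(i)$. For $E_6$ and $E_7$ the relevant dimensions are $27,351$ and $56,912,27664$.

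\begin{propos}\label{untwisted}
The group $\Gamma(G)_{(p)}$ is the sum of $\Z_{(p)}$ and the group~\eqref{gamma}. For every power $m$ of $p$ we have $K_0(G;\Z/m)\cong(\Gamma(G)/m)^{2^{n-1}}$.
\end{propos}

\begin{proof}
For a finitely generated abelian group $A$, let $K[A]$ be its group algebra over $K$. Write $K[A]/(a,b,\dots)$ for the tensor product over $K[A]$ of the cofibres of elements $a,b,\ldots\in\pi_0K[A]$. Each of these elements acts as zero on the result. Indeed, a nonzero $a$ lifts to a regular element of a Laurent ring, where the obstruction lies in the vanishing odd homotopy of the cofibre, and we then change base.

Let $\Pi$ be the weight lattice. Line bundles make the function spectrum $K^{G/T}$ a commutative $K[\Pi]$-algebra. The $u_i$ form a regular sequence in $\Z[\Pi]$ with quotient $K^*(G/T)$~\cite{pittie,stein}, so $K^{G/T}\simeq K[\Pi]/(u_1,\dots,u_n)$. Now $G\to G/T$ is the fibre product of the circle bundles given by a basis of $\ker(\Pi\to\widehat Z)$. Their Gysin sequences give $K^G\simeq K[\widehat Z]/(u_1,\dots,u_n)$. Put $M_j=K[A_j]/(a_j,\dots,a_{s-1})$. By (i),
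$$K^G\simeq M_0\otimes(K\oplus\Sigma K)^{\otimes(n-s)}.$$

The module $K[A_j]$ is free of rank $p$ over $K[A_{j+1}]$. The matrix of $t_j-1$ on it is equivalent to the diagonal matrix with entries $1,\dots,1,t_j^p-1$. By (ii),
$$M_j\simeq M_{j+1}\oplus\Sigma M_{j+1}\oplus(M_{j+1}/d_j)^{p-1}.$$
The same matrix shows that the rings $\Gamma_j=\Z_{(p)}[A_j]/(a_j,\dots,a_{s-1})$ satisfy $\Gamma_j\cong\Gamma_{j+1}\oplus(\Gamma_{j+1}/d_j)^{p-1}$ additively. Since $d_{j+1}\mid d_j$, this gives~\eqref{gamma}.

Finally $K/m\otimes K/d\simeq(K\oplus\Sigma K)\otimes K/\gcd(m,d)$. Descending induction shows that $\pi_*(M_j/m)$ is $\Gamma_j/m$ tensor an exterior algebra on $s-j$ odd generators. Duality carries the result to homology.
\end{proof}

\subsection{Primitive Twistings}\label{prim}

We use three facts about $H^3(G;\Z)$.

First, the Serre spectral sequence of $\tG\to G\to BZ$ shows that the classes of level zero form the group $H^3(BZ;\Z)$. This vanishes unless $Z=(\Z/2)^2$. In that case its nonzero element $\alpha$ is the Bockstein of the product of two basis elements of $H^1(G;\Z/2)$.

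Second, a primitive class is the suspension of a class in $H^4(BG;\Z)$, because the bar filtration quotients $\Sigma^jG^{\wedge j}$ are $5$-connected for $j\geq3$.

Third, $H^4(BG;\Z)$ consists of those multiples $kq$ that are integral on the cocharacters of $G$~\cite[Theorem 6]{hen}. We write $\tau(k)$ for the corresponding multiplicative twisting.

\begin{lemma}\label{module}
Let $\tau$ have level $k\neq0$. Then $K_*^\tau(G)$ is a unital module over $K_*^{\tau(k)}(\tG)$, and so is killed by $c$. It is nonzero at $p$ if $p\mid c$.
\end{lemma}

\begin{proof}
The action $\mu:\tG\times G\to G$ pulls $\tau$ back to $\tau(k)\boxplus\tau$. There is a unique such isomorphism of twistings that restricts to the identity on $1\times G$. The same uniqueness on $\tG\times\tG\times G$ gives associativity.

Embed $Z$ in a torus $T'$ of rank at most two. Then $E=(\tG\times T')/Z$ is an iterated circle bundle over $G$. It is also a principal $\tG$-bundle over $T'/Z$, necessarily trivial, and $H^3(E)=H^3(\tG)$. If $K_*^\tau(G)$ vanishes at $p$, then by the Gysin sequences so does $K_*^\tau(E)$, and hence so does $K_*^{\tau(k)}(\tG)$.
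\end{proof}

We may therefore assume $p\mid c$. Let $m=p^e$ be the $p$-part of $c$, and put $k_0=k/p^{e-1}$. Thus $\nu(k_0)=\nu(y)+1$.

\begin{lemma}\label{level}
The form $k_0q$ is integral on the cocharacters of $G$ unless $G=PU(2^r)$. In that case $2k_0q$ is integral and $k_0q$ is not.
\end{lemma}

\begin{proof}
In types $B$, $C$, $D$, $E_6$, $E_7$, the denominators of $q$ on coweights divide $2,4,8,3,4$ respectively. The values of $y$ show that these divide $k_0$; here $n\geq2$ in type $C$ and $n\geq4$ in type $D$.

For $SU(N)/Z$, the form $q$ takes the value $N(p^s-1)/2p^{2s}$ on a cocharacter generating $Z$. Its denominator divides $p^s$ if $p$ is odd, and is $\max(1,2^{2s+1-\nu(N)})$ if $p=2$. The $p$-part of $k_0$ is the least power of $p$ that is at least $N$. Comparison gives the claim.
\end{proof}

Suppose $\tau=\tau(k)$ is primitive and $G\neq PU(2^r)$. Then $\tau=p^{e-1}\tau(k_0)$. By Lemma~\ref{module} and Proposition~\ref{orient}, $\tau(k_0)$ has a Thom class modulo $p$. By Lemma~\ref{power}, $\tau$ has one modulo $m$. So the unit has order exactly $m$, and Propositions~\ref{orient} and~\ref{untwisted} give
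$$K_*^\tau(G)_{(p)}\cong(\Gamma(G)/m)^{2^{n-1}}.$$

If $G=PU(2^r)$ and $m\geq4$, we start instead from $\tau(2k_0)$ and find that the unit has order $m/2$ or $m$. Section~\ref{odd} excludes $m$, which gives case (a). By Lemma~\ref{level}, the only remaining twistings are those of cases (b) and (c).

\subsection{Twistings That Are Not Primitive}

The argument here is a relative of topological T-duality~\cite{bem}. Let $H$ be a compact connected Lie group and $\tau\in H^3(H;\Z)$. For a loop $z$ in $H$, the map $S^1\times H\to H$, $(t,g)\mapsto z(t)g$, pulls $\tau$ back to $1\times\tau+[S^1]\times\omega_z$ for some $\omega_z\in H^2(H;\Z)$. On $G$, the homomorphism $z\mapsto\omega_z$ is the reduced coproduct of $\tau$, under the identification $H^3(G\wedge G;\Z)=\Hom(Z,\widehat Z)$.

\begin{lemma}\label{circle}
If $E\to H$ is the circle bundle with Chern class $\omega_z$, then $E^\tau\simeq H^\tau\oplus\Sigma H^\tau$.
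\end{lemma}

\begin{proof}
Let $L_z$ be the associated line bundle. Translation by $z(t)$ is a homotopy from the identity of $H$ to itself, and going once around it changes the identification of twistings by $L_z$. So $L_z$ acts on $H^\tau$ by a map homotopic to the identity. The Gysin sequence presents $E^\tau$ as the fibre of $1-L_z$.
\end{proof}

In case (b), Lemma~\ref{level} shows that $2\tau$ is primitive and $\tau$ is not. So for a generator $z$ of $Z$, the class $\omega_z$ is the character of order two. Its kernel defines the double cover $G'$. The circle bundle is the group $E=(\tG\times U(1))/Z$, which contains $G'$ with quotient a circle. Lift $z$ to a loop in $E$ of degree one in this circle. Translation along the lift gives an equivalence $S^1\times G'\simeq E$. It pulls $\tau$ back to $1\times\tau$, because $\omega_z$ vanishes on $G'$. Thus
$$G^\tau\oplus\Sigma G^\tau\simeq(G')^\tau\oplus\Sigma(G')^\tau .$$
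Taking $\pi_0$ gives $K_*^\tau(G)\cong K_*^\tau(G')$ as abelian groups, and section~\ref{prim} applies to $G'$.

In case (c), and for the nonzero class of level zero, $\tau=\tau(k)+\alpha$. The description of $\alpha$ shows that $z\mapsto\omega_z$ is an isomorphism $Z\to\widehat Z$. Apply Lemma~\ref{circle} twice, using the fact that loops in $G$ lift to the first circle bundle, which is again a compact connected Lie group. We arrive at $(\tG\times U(1)^2)/Z\cong\tG\times U(1)^2$, with twisting pulled back from $\tG$. Hence $K_*^\tau(G)^2\cong K_*^{\tau(k)}(\tG)^2$, and we cancel. For $k=0$ the twisting is rationally trivial, so each parity has rank $2^{n-1}$.

\subsection{Odd Classes, $PU(2^r)$, and the Grading}\label{odd}

The two remaining points both use the following classes.

\begin{lemma}\label{cycles}
Suppose $r_i\in R(Z)$ satisfy $\sum r_i\,u_i|_Z=0$. There is a class $v\in K^1(G)$ whose pullback along $\mu:\tG\times G\to G$ is $\sum\beta(u_i)\times r_i+1\times v$. In particular $v$ pulls back to $\sum(\dim r_i)u_i\in P$ on $\tG$.
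\end{lemma}

\begin{proof}
Write $r_i=r_i^+-r_i^-$ as a difference of representations. The relation gives an isomorphism of $Z$-representations
$$\bigoplus_i\big(r_i^+\chi_i\oplus r_i^-\dim\chi_i\big)\cong\bigoplus_i\big(r_i^+\dim\chi_i\oplus r_i^-\chi_i\big),$$
and so an isomorphism of the associated bundles on $G$. The matrices of $g\in\tG$ in the fundamental representations, and their inverses, give a second isomorphism of these bundles. Let $v$ be the class of the automorphism comparing the two. Left translation by $g'$ composes the second isomorphism with the matrices of $g'$, and composition adds classes in $K^1$.
\end{proof}

\subsubsection{The Unit for $PU(2^r)$}
Let $G=PU(N)$ with $N=2^r$, localize at $2$, and let $m\geq4$. Let $P'\subset P$ consist of the sums $\sum v_iu_i$ for which $\sum_{\nu(i)=j}v_i$ is even for each $j<r$. It has index $2^r$ and contains $2P$.

Every element of $P'$ is supplied by Lemma~\ref{cycles}. Indeed, $u_i|_Z$ and $u_{i'}|_Z$ are associates when $\nu(i)=\nu(i')$. Also $(t^{2^j}+1)u_{2^j}|_Z$ is a unit times $2u_{2^{j+1}}|_Z$ for $j<r-1$, and is zero for $j=r-1$. The elements obtained from these relations generate $P'$.

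Conversely, let $v\in K^1(G)$, and let $v'\in P$ be the component in $\Lambda^1P$ of its pullback to $\tG$. We claim that $v'\in P'$. Multiply $v$ by classes lifting all but one element of a basis of $P'$. The index on $\tG$ of the pulled back product is $2^r$ times an index on $G$. The index of $\beta(u_1)\cdots\beta(u_n)$ is $\pm1$, so the index on $\tG$ is also $2^r$ times a unit times the remaining coordinate of $v'$ in our basis. Every coordinate is therefore integral, which proves the claim.

On the other hand $v_0\notin P'$. Its coefficients are $yB(i,N-i)=y/\big(i\binom{N-1}i\big)$, and the only odd one occurs at $i=N/2$.

Now suppose that $\tau(k)$ has a Thom class $U$ modulo $m$. By Lemma~\ref{power} we may double $k$ and $m$ repeatedly, so assume that $m/2$ kills the torsion of $K^0(G)$. By the Thom isomorphism, $\delta U=U\bar v$ for some $\bar v\in K^1(G;\Z/m)$. The reduction of $\bar v$ modulo $2$ lifts to a class $v\in K^1(G)$, since its integral Bockstein is $m/2$ times a torsion class. On $\Sigma\Omega\tG$, the cofibre description of the Thom module gives $\bar v=\pm(L^k-1)/m$. By Lemma~\ref{clutch} this is congruent to $\sigma v_0$ modulo $2$. Lemma~\ref{basis} then gives $v'\equiv v_0\pmod{2P}$, a contradiction. So the unit has order $m/2$.

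\subsubsection{The Even and Odd Groups}
Let $k\neq0$ and $n\geq2$, so that $K_*^\tau(G)$ is finite. Since $G$ is parallelizable, the $K$-linear dual of $G^\tau$ is $\Sigma^{-\dim G}G^{-\tau}$. Complex conjugation identifies the twisted groups for $\tau$ and $-\tau$. As $\dim G\equiv n\pmod 2$, the universal coefficient theorem gives $K^\tau_{j+1}(G)\cong K^\tau_{j+n}(G)$. This settles the case of even $n$.

Let $n\geq3$ be odd, and localize at a prime $p\mid c$. We look for a relation $\sum r_iu_i|_Z=0$ and an element $D\in V$ such that $\sum(\dim r_i)D(u_i)$ is a unit. It suffices that $\sum(\dim r_i)u_i$ not be a multiple of $v_0$ modulo $p$. Property (i) of section~\ref{untw} gives $n-s$ relations whose images in $P/p$ are independent. This is enough unless $n-s\leq1$, that is, unless $G=PU(4)$. There we use the relation $u_1+tu_3=0$ and the fact that $v_0=2u_1+u_2+2u_3$.

Let $v$ be the class of Lemma~\ref{cycles}. Both $v$ and $x_D$ act as odd operators on $K_*^\tau(G)$. By the formula for $\mu^*v$, their anticommutator is cap product with $\pm\sum D(u_i)r_i$, which is a unit of $K^0(G)_{(p)}$. If the scalar $x_D^2$ is a unit, then $x_D$ is invertible. If not, then $(v+x_D)^2$ is cap product with a class of unit rank, and $v+x_D$ is invertible. Either way $K_0^\tau(G)\cong K_1^\tau(G)$. This completes the proof of Theorem~\ref{thmall}. \qed

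\end{document}
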